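# Exact Turán densities of long zycles of length divisible by six

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $3$-uniform zycle $Z_\ell$ has Turán density $1/2$ for every sufficiently large multiple $\ell$ of six. Together with a theorem of Wang, this determines the densities of all but finitely many even zycles. We also prove that, for these lengths, every almost extremal $3$-graph is close to the half-graph construction of DeBiasio and Jiang.

## 1. Introduction

A *$3$-graph* is a family of triples, called edges, on a finite vertex set. The *Turán number* $\operatorname{ex}(n,F)$ is the largest number of edges in an $n$-vertex $3$-graph with no copy of $F$, and the *Turán density* of $F$ is
$$\pi(F)=\lim_{n\to\infty}\operatorname{ex}(n,F)\Big/\binom n3 .$$

Turán conjectured that $\pi(K_4^{(3)})=5/9$, and the upper bound was recently lowered to $0.557789$ [10]. The short list of known densities includes those of the Fano plane [4], of $F_{3,2}$ [9], and of tight cycles of length at least seven. Tight cycles were first settled for large lengths by Kamčev, Letzter and Pokrovskiy [11], and then by Bodnár, León, Liu and Pikhurko [1].

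For $\ell\ge2$, the *zycle* $Z_\ell$ has $2\ell$ vertices $x_i,y_i$ and the edges $x_iy_ix_{i+1}$ and $x_iy_iy_{i+1}$, where $i\in\mathbb Z_\ell$. Thus $Z_2=K_4^{(3)}$. DeBiasio and Jiang [5] introduced these $3$-graphs under the name *rings* and asked for the density of each. Zycles were later used to find accumulation points of codegree densities [12] and of Turán densities [3].

The general lower bound $\pi(Z_\ell)\ge1/2$ comes from the following construction of [5], from which we omit $O(n^2)$ edges. The *half graph* $H_{2k}$ has vertices $a_i,b_i$ for $i\in[k]$. A triple with three distinct indices is an edge if its two vertices of smallest index have different letters. For odd $n$, we obtain $H_n$ by adding an isolated vertex. This $3$-graph has density $1/2+o(1)$ and contains no zycle.

It is known that $\pi(Z_{m!})\to1/2$ as $m\to\infty$; see [3, 5]. Wang [14] proved that $\pi(Z_\ell)=5/9$ for every even $\ell\ge4$ with $3\nmid\ell$. He conjectured that $\pi(Z_6)=1/2$, or equivalently that $\pi(Z_\ell)=1/2$ for every multiple $\ell$ of six. The upper bound available for all these lengths is $0.512303$, obtained by flag algebras [6]. We prove the conjectured equality with at most finitely many exceptions.

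**Theorem 1.1.** *There is an integer $\ell_0$ such that $\pi(Z_\ell)=1/2$ for every $\ell\ge\ell_0$ with $6\mid\ell$.*

The divisibility condition is necessary, since $\pi(Z_\ell)\ge5/9$ whenever $6\nmid\ell$ [6]. Our argument does not settle $Z_6$ itself, and it gives no explicit value of $\ell_0$.

Our second result shows that the half graph is essentially the only extremal example. In particular, the extremal structure is not a blow-up with boundedly many parts.

**Theorem 1.2.** *Fix $\ell\ge\ell_0$ with $6\mid\ell$. For every $\varepsilon>0$ there are $\delta>0$ and $n_0$ such that every $Z_\ell$-free $3$-graph with $n\ge n_0$ vertices and at least $(1/2-\delta)\binom n3$ edges can be turned into a copy of $H_n$ by changing at most $\varepsilon n^3$ triples.*

**Proof outline.** As in [5, 14], we work with closed walks in a digraph on pairs. Closed walks of length $\ell$ can be avoided in two ways: the digraph may have a period not dividing $\ell$, or its cycles may all be long.

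Periods two and three occur above density $1/2$. Our main step, Proposition 3.1, rules out every larger period by finding a matching whose deletion removes too few edges. To deal with long cycles, we repeatedly delete pairs whose links are almost complementary. We show that such pairs form an approximate half graph, and that half graphs at all larger scales force one at the next smaller scale. Above density $1/2$, this descent ends in a contradiction.

Section 2 contains the finite tools, and Section 3 treats periods. The two theorems are proved in Section 4. In Section 5 we answer Wang's question on exact Turán numbers in the negative.

## 2. Pair digraphs and peelings

Let $G$ be a $3$-graph on $n$ vertices. A pair $P$ *covers* a vertex $v$ if $P\cup\{v\}$ is an edge. Let $N(P)$ be the set of vertices covered by $P$, and let the *link* $L(v)$ be the set of pairs covering $v$. The *pair digraph* $D(G)$ has an arc $P\to Q$ whenever $Q\subseteq N(P)$.

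There is a homomorphism $Z_\ell\to G$ exactly when $D(G)$ has a closed walk of length $\ell$ [14, Lemma 2.3]. By blow-up invariance [2], $\pi(Z_\ell)$ is also the limiting maximum density of $3$-graphs $G$ with $Z_\ell\not\to G$.

Call $G$ *clean* if $D(G)$ has no closed walk of length two or three. A clean $3$-graph contains no tetrahedron. If $6\mid\ell$ and $Z_\ell\not\to G$, then $G$ is clean.

Put $g(x,y,z)=1$ if $xyz$ is an edge, and $g(x,y,z)=-1$ otherwise. For $R\subseteq V(G)$, define
$$\sigma(G)=\sum_{x,y,z}g(x,y,z)=12e(G)-n^3,\qquad \Delta_G(R)=\sigma(G)-\sigma(G-R).$$
For a pair $e$, let $d^-(e)$ and $d^0(e)$ count the pairs disjoint from $e$ that cover both and neither of its vertices, respectively. Thus $d^-$ is the in-degree in $D(G)$. Exactly $\binom{n-2}2+d^-(e)-d^0(e)+|N(e)|$ edges meet $e$, so
$$\Delta_G(e)\le12\bigl(d^-(e)-d^0(e)\bigr)-4n.\tag{2.1}$$

Let $e_1,\dots,e_k$ be disjoint pairs. A *defect* is an index $i$ together with a pair in $G-(e_1\cup\dots\cup e_i)$ that does not cover exactly one vertex of $e_i$. The sequence is an *$\varepsilon$-peeling of length $k$* if it has at most $\varepsilon k^3$ defects. Our first aim is to show that peelings resemble half graphs.

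**Lemma 2.1.** *Suppose that a clean $3$-graph contains $H_{12}$ and two further vertices $x,y$, and that $L(x)\cup L(y)$ contains every pair of $H_{12}$ with distinct indices. Then $L(x)$ contains some $a_ib_j$ with $i\ne j$.*

*Proof.* Otherwise $L(y)$ contains all such pairs. For $2\le i<j$, the set $\{y,b_1,a_i,a_j\}$ is not a tetrahedron, so $a_ia_j\in L(x)$. Likewise $b_ib_j\in L(x)$. Then $xa_2\to a_5a_6\to b_3b_4\to xa_2$, a contradiction. ∎

**Lemma 2.2.** *For every $\alpha>0$ there is $\varepsilon>0$ such that the following holds for large $k$. The pairs of any $\varepsilon$-peeling of length $k$ in a clean $3$-graph $G$ can be labelled $e_i=\{a_i,b_i\}$ so that:*

1. *$G$ and $H_{2k}$ disagree on at most $\alpha k^3$ triples with distinct indices;*
2. *all but at most $3k$ vertices of $G$ have a link containing at least $(1-\alpha)k^2$ of the pairs $a_ib_j$.*

We call the triples in (1) *wrong*, and the vertices with the property in (2) *regular*.

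*Proof.* Consider a sequence of peelings with $\varepsilon\to0$ and $k\to\infty$. Let $Z$ be any set of at most $k$ vertices outside the peeling. A vertex is *later* than $e_i$ if it lies in $Z$ or in some $e_j$ with $j>i$. We claim that each of the following statements has only $o(k^4)$ exceptions.

- (A) If $i<j<l$ and $y$ is later than $e_l$, then the two vertices in each of $e_i,e_j,e_l$ can be given opposite signs so that, between different pairs, $L(y)$ joins exactly the vertices of opposite sign.
- (B) If $i<j$ and $y,z$ are later than $e_j$, then $L(y)$ and $L(z)$ agree between $e_i$ and $e_j$.

Suppose that one statement has $\Omega(k^4)$ exceptions, and fix a large $N$. By Hölder's inequality, there are $\Omega(k^{4N})$ ways to choose four classes of $N$ entries so that every transversal is an exception. Only $o(k^{4N})$ choices have overlapping entries or a defect involving three different entries. Take any other choice and write each pair as $\{e^+,e^-\}$. By Ramsey's theorem, pass to classes of size six in which the status of a triple from three different entries depends only on the classes, the signs, and the order within classes.

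*Step 1: each class of pairs spans a half graph.* List signs in the order of the indices. The patterns $+++$ and $---$ are non-edges, since there is no tetrahedron. As there are no defects, $-++$ and $+--$ are edges. Now $++-$ is a non-edge, since otherwise $++--$ spans a tetrahedron. Likewise $--+$ is a non-edge. Hence $-+-$ and $+-+$ are edges.

*Step 2: a later class of vertices sees exactly the opposite pairs.* Let $y,y'$ belong to such a class, and choose the signs so that $e^+yy'$ is an edge. Then $e_i^+e_j^+y$ is a non-edge. So is $e_i^-e_j^-y$, for otherwise $yy'\to e_3^+e_4^+\to e_1^-e_2^-\to yy'$. Hence $e_i^+e_j^-y$ is an edge for all $i\ne j$.

*Step 3: two classes of pairs.* Suppose that the pairs $e$ precede the pairs $f$, and choose the signs in both classes as in Step 2. Then $e^+f^+y$ is a non-edge, so $e^-f^+y$ is an edge. By Lemma 2.1, $L(e^-)$ contains some $f_i^+f_j^-$. The set $\{e^-,f_i^+,f_j^-,y\}$ is not a tetrahedron, so $e^-f^-y$ is a non-edge and $e^+f^-y$ is an edge. This proves (A).

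*Step 4: two later classes.* If (B) fails, then by Step 3 we may assume that, between $e$ and $f$, the link of $y$ joins opposite signs and the link of $z$ joins equal signs. Reversing all signs if necessary, assume that $e^-yz$ is an edge. Step 2 also applies with the vertices $f^+$ as the later class, and we obtain the forbidden walk
$$f_1^-y\to e_1^+f_2^+\to e_2^-z\to f_1^-y.$$
This proves (B).

Now take $Z=\emptyset$ and let $\delta\to0$ slowly. Choose $l\in((1-2\delta)k,(1-\delta)k]$ and a vertex $y$ in the last $\delta k$ pairs so that $(l,y)$ lies in $o(k^2)$ exceptions to (A) and $y$ lies in $o(k^3)$ exceptions to (B). Fix $b_l\in e_l$, and label $e_i$ so that $a_ib_ly$ is an edge whenever possible. By (A) and (B), only $o(k^3)$ triples are wrong.

Finally, apply (B) with an arbitrary set $Z$ of $k$ outside vertices, comparing $z\in Z$ with vertices $y$ of the peeling. It follows that almost all vertices of $Z$ are regular. Hence fewer than $k$ outside vertices are not regular. ∎

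For a pair or set of pairs $Q$, let $I_t(Q)$ be the set of pairs with a walk of length at most $t$ to $Q$. A *$q$-grading* of a set $F$ of pairs is a map $\chi:F\to\mathbb Z_q$ with $\chi(P)=\chi(P')+1$ for every arc $P\to P'$ inside $F$. The random sample in the next proof is taken from Wang [15, Lemma 2.1].

**Lemma 2.3.** *For all positive integers $L,h$ there is $t$ such that the following holds for every sufficiently large multiple $\ell$ of six. Suppose that $Z_\ell\not\to G$, that $D(G)$ has minimum in-degree at least $d>0$, and that $|I_t(Q)|\le Ld$. Then there is a pair $Q_0$ with $I_{h+1}(Q_0)\subseteq I_t(Q)$ such that $I_h(Q_0)$ has a $q$-grading for some $q\ge4$.*

*Proof.* Put $t=(2L+1)(h+1)$ and $I_j=I_j(Q)$. Choose $j\le t-h-1$ with $|I_{j+h+1}\setminus I_j|\le d/2$. Every member of $I_{j+h}$ then has at least $d/2$ in-neighbours in $I_j$.

Choose $p$ with $L(1-1/(2L))^p<1/2$. A random choice gives $S\subseteq I_j$ with $|S|\le p$ such that fewer than $d/2$ members of $I_j$ have no in-neighbour in $S$. Hence every member of $I_{j+h}$ is reached from $S$ in two steps.

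Define a digraph on $S$ by joining $P$ to $P'$ when $P\in I_{h+2}(P')$, and choose $Q_0$ in an initial strong component. Then $Q_0$ reaches every member of $I_h(Q_0)$ in at most $r=p(h+2)+2$ steps.

Let $q$ be the greatest common divisor of the lengths of the closed walks through $Q_0$ of length at most $r+h+1$. The distance to $Q_0$, taken modulo $q$, is a grading of $I_h(Q_0)$. Every multiple of $q$ exceeding $(r+h+1)^2$ is the length of a closed walk. Thus $q\nmid\ell$, and so $q\ge4$. ∎

## 3. Periods greater than three

This section is devoted to the following statement.

**Proposition 3.1.** *For every $\rho>0$ there are $\gamma>0$ and $h$ such that the following holds for large $m$. Let $G$ be a clean $3$-graph on $m$ vertices, and let $E$ be a set of at least $\rho m^2$ pairs. If $I_h(E)$ has a $q$-grading with $q\ge4$, then it contains a matching $M$ with $\Delta_G(V(M))\le-\gamma m^3$.*

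### 3.1. Passing to a limit

Suppose that there are counterexamples with $\rho$ fixed, $\gamma\to0$ and $h,m\to\infty$. Let $V$ be their ultraproduct. In this section $|\cdot|$ denotes Loeb measure on the appropriate power of $V$, and a *graph* is a symmetric measurable subset of $V^2$.

We use two standard facts; see Elek and Szegedy [8]. First, Fubini's theorem holds on all powers of $V$. Second, the measure of the copies of a fixed simple graph, with each edge in a prescribed set, is unchanged when each set is replaced by its *kernel*. The kernel is the conditional expectation of its indicator on the product $\sigma$-algebra.

Let $F$ be the graph of pairs with a finite walk to the ultraproduct of the sets $E$. It has positive measure. It inherits a colouring $\chi$ by the ultraproduct of the groups $\mathbb Z_q$, and
$$P\to Q\in F\quad\Longrightarrow\quad P\in F\ \text{ and }\ \chi(P)=\chi(Q)+1.\tag{3.1}$$
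We write $q=\infty$ if this group is infinite, and $F_i$ for the class of colour $i$. All statements below are invariant under shifting the colours.

A *fractional matching* in a graph $J$ is a symmetric function $w\ge0$ supported on $J$ whose *load* $\nu(x)=\int w(x,y)\,dy$ is at most one. Its *size* is $\frac12\iint w$. Regard $g$ as a trilinear form on functions. If $w\le1$ is a fractional matching in $F$, then
$$g(1,1,1)\ge g(1-\nu,1-\nu,1-\nu).\tag{3.2}$$
To see this, approximate $w$ by weights on the finite $3$-graphs. Take a uniformly random maximum matching of the complete graph, and keep each of its pairs with probability $w$. Any three vertices are then matched asymptotically independently, with probabilities $\nu$. Taking the expectation of $\Delta$ gives (3.2).

Letting $w$ be small in (3.2), we obtain
$$|L(u)|+|L(v)|\ge1\quad\text{for almost every }uv\in F.\tag{3.3}$$

### 3.2. Short cycles

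**Lemma 3.2.** *For almost every edge, four-cycle or triangular prism in $F$, a non-null set of pairs covers more than half of its vertices. For almost every triangle in $F$, a non-null set of pairs covers none of its vertices.*

*Proof.* Suppose that, for a non-null set of $r$-tuples, almost every pair covers at least $d$ entries. By Hölder's inequality, there are $r$ arbitrarily large finite classes all of whose transversals are such tuples, and we may choose them avoiding the exceptional null set. By Ramsey's theorem, we may assume that the status of a triple depends only on its classes.

Join class $i$ to class $j$ if pairs in class $i$ cover vertices in class $j$. This digraph has minimum out-degree at least $d$. By cleanness, it has no cycle of length at most three. Hence $d<r/2$, and $d=0$ if $r=3$.

This proves the second assertion. The three graphs in the first assertion are regular, so by (3.3) a pair covers at least half of their vertices on average. If almost no pair covered more than half, then almost every pair would cover exactly half, which we have just excluded. ∎

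By (3.1), all edges of $F$ inside one neighbourhood $N(P)$ have the same colour. Lemma 3.2 therefore shows that some colour class is non-null, and that
$$\text{almost every four-cycle in $F$ has two consecutive edges of the same colour.}\tag{3.4}$$

**Lemma 3.3.** *Almost every triangle in $F$ is monochromatic.*

*Proof.* Suppose not, and discard null sets of configurations throughout. Let $T=uvw$ be a triangle that is not monochromatic. No pair covers all of $T$. Let $\Gamma(T)\subseteq F$ consist of the pairs covering exactly two of its vertices. By (3.3) and Lemma 3.2, $|\Gamma(T)|>1/2$. Thus $\Gamma(T)$ contains a non-null set of triangles $xyz$. They are of two kinds.

*Kind A: $xy$ and $xz$ cover the same edge $uv$.* Put $a=\chi(uv)$. The pair $yz$ covers an edge of $T$, of colour $b$ say, which we may assume contains $v$. By (3.1),
$$\chi(xy)=\chi(xz)=a+1,\qquad\chi(yz)=b+1,$$
$$\chi(ux)=\chi(vx)=b+2,\qquad\chi(vy)=\chi(vz)=a+2.$$
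Applying (3.4) to $uxyv$ gives $b\in\{a-2,a-1\}$. Applying it to $vxyz$ gives $b\in\{a-1,a,a+1\}$. As $q\ge4$, we have $b=a-1$.

*Kind B: $xy\to uv$, $yz\to vw$ and $zx\to wu$.* Then $ux\to yz$, $vy\to zx$ and $wz\to xy$, so the six vertices form a prism in $F$. Some pair covers four of them, and hence an edge of each triangle. The colours of $xyz$ are those of $T$ increased by one, so again two colours of $T$ differ by one.

Thus every non-monochromatic triangle has two colours differing by one. In Kind A, the triangle $vyz$ has colours $a+2,a+2,a$. Consequently only Kind B occurs.

In Kind B, applying (3.4) to $uvyx$ shows that $\chi(uv)$ exceeds another colour of $T$ by one or two. The same holds for the other two edges. Hence $T$ has three distinct colours, with cyclic gaps at most two and one gap equal to one. In particular, $q\in\{4,5\}$.

There is therefore a non-null set of quadruples for which $uvw$ and $u'vw$ are identically coloured with three colours. Here $uu'\notin F$. Otherwise $uu'v$ and $uu'w$ would each have a repeated colour, so both would be monochromatic, giving $\chi(uv)=\chi(uw)$. Thus $|F|<1$.

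Label $T_0=T$ so that $\chi(uv)=\chi(wu)+1$ and $\chi(vw)\ne\chi(wu)-1$. This is possible because $T$ misses a colour. Iterating Kind B gives triangles $T_i=u_iv_iw_i$ whose colours increase by one at each step. The edges $u_iv_i$ and $w_{i+1}u_{i+1}$ have the same colour, but $u_iu_{i+1}$ has the different colour $\chi(v_iw_i)+2$. So no pair covers both $u_iv_i$ and $w_{i+1}u_{i+1}$.

A pair covers edges of only one colour. It therefore lies in at most $2N/q+O(1)$ of the graphs $\Gamma(T_1),\dots,\Gamma(T_N)$. This gives $N/2\le(N/2+O(1))|F|$, which is false for large $N$. ∎

The next lemma will exclude the equality case in our main count. For a pair $uv$, put
$$r_{uv}(z)=|N(uz)|+|N(vz)|-1.$$

**Lemma 3.4.** *The edges $uv\in F_0$ for which $r_{uv}=0$ almost everywhere form a null set.*

*Proof.* Suppose that they form a non-null graph $E'$. If $w\le1$ is a fractional matching in $E'$, then $g(\nu,1,1)=g(\nu,\nu,1)=0$. Hence $g(\nu,\nu,\nu)\ge0$ by (3.2). We construct $w$ violating this inequality.

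Let $W$ and $W'$ be the kernels of $E'$ and $F_1$. Then $WW'=0$ almost everywhere, since otherwise a non-null set of four-cycles alternates between the two graphs. Choose $\delta>0$ such that $\Sigma=\{W\ge\delta\}$ is non-null. Given a small $\eta>0$, choose a rectangle $A\times B$ in which $\Sigma$ has relative measure at least $1-\eta$. Sample ordered pairs from $E'\cap\Sigma\cap(A\times B)$ with density proportional to $1/W$. The marginals are within $O(\eta)$ of uniform on $A$ and $B$.

Let $(u,v)$ and $(u',v')$ be independent samples. Since $W'$ vanishes on $\Sigma$, we have $uv'\in F_1$ with probability $O(\eta)$. With probability $1-O(\eta)$, the sections of $\Sigma$ at $u$ and $u'$ have non-null intersection, and then $W'(u,u')=0$ by Lemma 3.3. The same holds for $v,v'$. By (3.1), a pair with one vertex from each of two samples therefore covers both vertices of a third sample with probability $O(\eta)$.

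Now take four samples. There are $48$ ways to choose a pair from two of them together with a third sample. Suppose that in every case the pair covers exactly one vertex of the third sample. Index the vertices of sample $i$ by $s_i\in\mathbb F_2$. The edges on samples $i,j,l$ are then given by an equation $s_i+s_j+s_l=c_{ijl}$. These four equations are linearly independent, and their solution is a tetrahedron.

Hence a random such pair covers neither vertex of the third sample with probability at least $1/48-O(\eta)$. A small multiple of the symmetrised sampling density thus has $g(\nu,\nu,\nu)<0$. ∎

### 3.3. Matchings in the colour classes

For a graph $J$, let $J(z)$ be the neighbourhood of $z$, and put $J(Y)=\{z:|J(z)\cap Y|>0\}$. A set $\Pi$ *expands in $J$* if $|J(Y)|>|Y|$ for every non-null $Y\subseteq\Pi$. We need a weak analogue of the Gallai–Edmonds decomposition.

**Lemma 3.5.** *Every graph $J$ has a fractional matching $w$ with the following properties, where $S=\{\nu<1\}$ and $\Pi=J(S)$. The set $\Pi\cap S$ is null, $|\Pi|$ is at most the size of $w$, and $\Pi$ expands in $J$.*

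*Proof.* The fractional matchings form a closed subset of $L^1$. By Ekeland's variational principle [7], there is one, $w$, such that $\iint(w'-w)\le\|w'-w\|_1/4$ for every other one, $w'$. Put $S_\delta=\{\nu\le1-\delta\}$.

If $\Pi\cap S$ were non-null, we could add a little weight on $J\cap S_\delta^2$ for some $\delta>0$, contrary to the choice of $w$.

Suppose that $w$ has positive mass on $\Pi^2$. For some $\delta>0$, remove a small bounded part of that mass between vertices $z$ with $|J(z)\cap S_\delta|\ge\delta$. Let each such $z$ spread its lost load uniformly over its edges to $S_\delta$. This adds twice the mass removed, again contradicting the choice of $w$. So $w$ vanishes on $\Pi^2$, and its size is at least $|\Pi|$.

For non-null $Y\subseteq\Pi$, we have $|Y|\le\int_{J(Y)}\nu<|J(Y)|$, since $J(Y)\cap S$ is non-null. ∎

**Lemma 3.6.** *Let $j=2$, or let $j=3$ and $q\ge5$. Let $w$ be a fractional matching in $F_j$, put $S=\{\nu<1\}$, and let $\Pi$ be any set, possibly empty, that expands in $F_3$. For almost every $uv\in F_0$, there is a non-null set of ordered pairs $(x,y)$ with*
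$$xy\to uv,\qquad x\in S\cap\bigl(F_2(u)\cup F_2(v)\bigr),\qquad y\notin\Pi.$$

*Proof.* Fix an edge $uv$ for which the conclusion fails, outside the null sets given by the preceding results. By Lemma 3.4, it suffices to prove that $r=r_{uv}$ vanishes almost everywhere.

Put $X=F_2(u)\cup F_2(v)$. Let $C\subseteq F_1$ be the graph of pairs covering both $u$ and $v$, and let $B$ be the graph of pairs covering neither. Then $r(z)=|C(z)|-|B(z)|$, and $|C|\ge|B|$ by (3.3). The following facts hold almost everywhere. In proving (b)–(d), assume by symmetry that $ux\in F_2$.

(a) *If $z\notin X$ and $zy,yz'\in C$, then $zz'\in B$.* If, say, $zz'\in L(u)$, then $uz\to yz'$, and so $z\in X$.

(b) *If $xy\in C$ and $x\in X$, then $y\notin X$.* Otherwise either the triangle $uxy$ violates Lemma 3.3, or the cycle $uxyv$ has colours $2,1,2,0$, violating (3.4).

(c) *If $xy\in C$, $x\in X$ and $xx'\in F_j$, then $x'y\in B$.* If $x'y\in L(u)$, then $uy\to xx'$, and $uxy$ violates Lemma 3.3. If $x'y\in L(v)$, then $uxyv$ has colours $2,1,j+1,0$, violating (3.4).

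(d) *If $xy\in C$, $x\in X$ and $yy'\in F_3$, then $xy'\in B$.* If $xy'\in L(u)$, then $ux$ has both colours $2$ and $4$. If $xy'\in L(v)$, then $uvx$ violates Lemma 3.3.

We make the matching integral by splitting vertices. Let $\Omega$ be the disjoint union of $V^2$ with density $w$ and $V$ with density $1-\nu$. Projection to the first coordinate preserves measure, and we use it to pull back all sets and graphs to $\Omega$. A point $p=(z,z')$ of the first part is *matched*, with partner $\bar p=(z',z)$. The map $p\mapsto\bar p$ preserves measure, and $p\bar p\in F_j$.

*Step 1: $|B|\ge|C|$.* We divide $C$ into three parts and assign disjoint parts of $B$ to them.

Let $C_1$ consist of the edges of $C$ between $X$ and $\Pi$. Put
$$\Lambda_1=\{(x,z):x\in X,\ z\in F_3(C(x)\cap\Pi)\}.$$
By (d), $\Lambda_1\subseteq B$. It is disjoint from its transpose, since a common element gives a four-cycle with colours $1,3,1,3$. By expansion, $B_1=\Lambda_1\cup\Lambda_1^{T}$ satisfies $|B_1|\ge|C_1|$, with strict inequality unless $C_1$ is null.

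Call $(p,s)\in C\setminus C_1$ *movable* if $p$ is matched, $s\notin X$ and $(\bar p,s)\in B$. Let $C_2$ consist of the movable pairs and their transposes, and put
$$\Lambda_2=\{(\bar p,s):(p,s)\text{ is movable}\}.$$
This set is disjoint from $\Lambda_2^T$ and from $\Lambda_1$, since common elements give four-cycles with colours $1,j,1,j$ and $1,3,1,j$, respectively. It is disjoint from $\Lambda_1^T$ because $s\notin X$. So $B_2=\Lambda_2\cup\Lambda_2^T$ avoids $B_1$ and satisfies $|B_2|\ge|C_2|$.

Let $C_3=C\setminus(C_1\cup C_2)$. By (b), (c) and the failure of the conclusion, no edge of $C_3$ meets $X$. Let $B_3$ consist of the pairs with a non-null common neighbourhood in $C_3$. Then $B_3\subseteq B$ by (a), and $B_3$ avoids $B_1$.

It also avoids $B_2$. Indeed, suppose that $(p,s)$ is movable and that $z$ is a common $C_3$-neighbour of $\bar p$ and $s$. By (a), $pz\in B$. Hence $(\bar p,z)$ is movable, contradicting $\bar pz\in C_3$.

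Writing $d(p)=|C_3(p)|$ and averaging over the neighbours of each $p$, we get
$$|B_3|\ge\int_{(p,s)\in C_3}\frac{d(s)}{d(p)}=\frac12\int_{C_3}\left(\frac{d(s)}{d(p)}+\frac{d(p)}{d(s)}\right)\ge|C_3|.$$
Thus $|B|\ge|C|$, and equality must hold throughout. In particular, $C_1$ is null, $B=B_2\cup B_3$, and the two ends of almost every edge of $C_3$ have equal degree $d$.

*Step 2: $r(x)\le0$ for almost every $x\in X$.* Let $Y=\{p\in C(x):d(p)=0\}$. By (a) and (b), almost every pair in $Y$ lies in $B\setminus B_3=B_2$. So almost every point of $Y$ is matched, and almost all $p,s\in Y$ satisfy $\bar ps\in C$ or $p\bar s\in C$.

If $Y$ were non-null, then, as a subset of $F_j\subseteq V^2$, it would contain a non-null set of complete $2\times2$ arrays. Taking $p,s$ on a diagonal of such an array gives $\bar ps,p\bar s\in F_j$, contradicting $C\subseteq F_1$.

Hence $d>0$ almost everywhere on $C(x)$. The function $z\mapsto\int_{C(x)\cap C_3(z)}1/d$ is at most one and has integral $|C(x)|$. By (a), it is supported on $B(x)$. Thus $r(x)\le0$.

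*Step 3: $r\ge0$ almost everywhere.* Otherwise, for some $\delta>0$, there is a set $Z\subseteq\Omega$ of arbitrarily small positive measure on which $r\le-\delta$. Delete $Z$ and those partners of its points that lie in $X$. By Step 2, this increases $|C|-|B|$ by at least $2\delta|Z|-O(|Z|^2)>0$.

However, no remaining point of $X$ has lost its partner, and $C_1$ is still null. The count in Step 1 therefore applies to the remaining space and gives $|B|\ge|C|$, a contradiction.

Since $\int r=|C|-|B|=0$, we conclude that $r=0$ almost everywhere. ∎

*Proof of Proposition 3.1.* Apply Lemma 3.5 to $F_i$, obtaining $w_i,S_i,\Pi_i$. Lemma 3.6 with $w=w_2$ and $\Pi=\emptyset$ shows that $\Pi_2$ meets almost every edge of $F_0$. Shifting colours, $\Pi_3$ meets almost every edge of $F_1$.

Suppose that $q\ge5$, and shift the colours so that $F_0$ is non-null. Lemma 3.6 with $w=w_3$ and $\Pi=\Pi_3$ gives a non-null set of edges $xy\in F_1$ with $x\in S_3$ and $y\notin\Pi_3$. Almost all of them avoid $\Pi_3$, a contradiction.

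Suppose that $q=4$. Let $\tau_i$ be the supremum of the sizes of fractional matchings in $F_i$, and shift the colours so that $\tau_0$ is largest. Then $F_0$ is non-null. Let $J$ consist of the edges of $F_2$ meeting $\Pi_3$, and apply Lemma 3.5 to $J$, obtaining $w,S,\Pi'$.

Now apply Lemma 3.6 to $w$ and $\Pi_3$. In almost every resulting pair we have $x\in\Pi_3$, because $y\notin\Pi_3$. Hence $S\cap\Pi_3$ is non-null, and $\Pi'=J(S)$ meets almost every edge of $F_0$. Therefore
$$\tau_0\le|\Pi'|\le\frac12\iint w\le\int_{\Pi_3}\nu<|\Pi_3|\le\tau_3,$$
a contradiction. ∎

## 4. Proofs of the main results

We return to finite $3$-graphs. Fix absolute constants $0<\alpha\ll\kappa\ll1$, and let $\varepsilon\le1$ be given by Lemma 2.2. In this section, a *peeling* is an $\varepsilon$-peeling.

### 4.1. Turán density

We first show that longer peelings confine part of the pair digraph to a small vertex set.

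**Lemma 4.1.** *There is an absolute constant $K$ such that the following holds for large $k\le n/2$. Let $6\mid\ell$ and $\ell\ge(t+6)^2$. Suppose that $G$ has $n$ vertices, that $Z_\ell\not\to G$, and that $d^0(e)\le d^-(e)+k^2$ for every pair $e$. Suppose also that $G$ has a peeling of every length $s$ with $k<s\le n/2$.*

*Then for every set $R$ of at most $2k-2$ vertices, there is a pair $Q$ disjoint from $R$ such that the pairs in $I_t(Q)$ span at most $Kk$ vertices.*

*Proof.* Choose $K\gg K_1\gg1/\kappa$. We may assume that $n>Kk$. Fix a labelled peeling of each length $s>k$, and let $X_s$ be the set of vertices that are not regular for it. Thus $|X_s|\le3s$.

First take $s=100k$ and $W=X_s$. Choose $Q=a_ib_j$ with $i,j\le s/4$, and $Q'=a_{i'}b_{j'}$ with $s/4<i',j'\le s/2$, at random. With positive probability, $Q$ avoids $R$, we have $Q\to Q'$, and $N(Q)\cap N(Q')$ contains at least $s/4$ vertices of each letter. Fix such a choice.

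Any two vertices outside $W$ have in both their links one of the resulting $s^2/16$ pairs with different letters. Hence $Q$ reaches every pair avoiding $W$ in both two and three steps. If such a pair belonged to $I_{t+3}(Q)$, there would be closed walks through $Q$ of two consecutive lengths at most $t+6$, and so one of length $\ell$. Therefore
$$\text{every pair in $I_{t+3}(Q)$ meets $W$.}\tag{4.1}$$

Let $e=uv\in I_t(Q)$. Now let $s$ be the least integer with $s\ge K_1k$ and $d^-(e)+k^2\le\kappa s^2$. Since $d^-(e)\le|W|n$, we have $s\le n/2$. Also $d^0(e)\le\kappa s^2$.

In the peeling of length $s$, the link of $u$ contains at least $\kappa s^2$ pairs $a_ib_j$. Otherwise six random indices would, with positive probability, contradict Lemma 2.1. At least $\kappa s^2/2>\alpha s^2$ of these pairs avoid $W$. So every $z\notin X_s$ has one of them in its link, and (4.1) gives $uz\notin I_{t+2}(Q)$. The same holds for $v$. In particular, $u,v\in X_s$.

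Fix $y\in W$, and let $Y$ be the set of $z\notin W\cup X_s$ with $yz\to e$. A pair $zz'$ in $Y$ cannot cover $u$, since then $uz\to yz'\to e$. Nor can it cover $v$. If $p$ is the largest value of $|Y|$, it follows that
$$\binom p2\le d^-(e)+k^2,\qquad d^-(e)\le|W|(p+|W|+3s).$$
As $|W|\le300k\le s$, these give $p\le6s$ and $d^-(e)\le3000ks$. The minimality of $s$ now forces $s=K_1k$. Thus every pair in $I_t(Q)$ lies in $X_{K_1k}$. ∎

Combining this lemma with Proposition 3.1 gives the descent.

**Proposition 4.2.** *There are $\xi>0$, $k_0$ and $\ell_0$ with the following property. Let $6\mid\ell$, $\ell\ge\ell_0$ and $k_0\le k\le n/2$. Suppose that $G$ has $n$ vertices, that $Z_\ell\not\to G$, and that*
$$\Delta_G(R)\ge-\xi k^3\ \text{ for all }R,\qquad d^0(e)\le d^-(e)+k^2\ \text{ for all pairs }e.$$
*Then $G$ has a peeling of length $k$.*

*Proof.* Put $\eta=\varepsilon/3$. Let $\gamma$ be given by Proposition 3.1 for $\rho=\eta/K^2$, and put $\xi=\min\{\eta,\gamma\eta^{3/2}/14\}$. Let $h$ be large enough for that proposition with both $\rho=\eta/K^2$ and $\rho=\xi/K^2$. Let $t$ be given by Lemma 2.3 with $L=\lceil K^2/\xi\rceil$ and $2h+2$ in place of $h$. Finally, choose $k_0$ and $\ell_0$ large.

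The hypotheses persist when $k$ increases. By downward induction, we may assume that peelings of all greater lengths up to $n/2$ exist, so Lemma 4.1 applies.

We delete disjoint pairs in stages. Each pair will have in-degree at most $\eta k^2$ when it is deleted, and each stage will decrease $\sigma$ by at most $12\xi k^2$. Suppose that fewer than $k$ pairs have been deleted, with union $R$, and put $G'=G-R$. If some pair has in-degree less than $\xi k^2$ in $G'$, delete it. This is a valid stage by (2.1).

Otherwise, apply Lemma 4.1 and then apply Lemma 2.3 to $G'$. We obtain a set $U\subseteq V(G')$ with $|U|\le Kk$ and a pair $Q_0$ with the following properties in $D(G')$. The set $I_{2h+2}(Q_0)$ has a $q$-grading with $q\ge4$, and every pair in $I_{2h+3}(Q_0)$ lies in $U$. For every matching $M\subseteq I_{2h+2}(Q_0)$, we have
$$\Delta_{G'}(V(M))\le\Delta_{G'[U]}(V(M)).\tag{4.2}$$
Indeed, pair off the ordered triples that meet $V(M)$ and are not contained in $U$ by replacing their first entry from $V(M)$ with its partner. At most one of two paired triples is an edge, since all in-neighbours of members of $M$ lie in $U$.

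If $|I_{h+2}(Q_0)|\ge\eta k^2$, apply Proposition 3.1 to $G'[U]$ with $E=I_{h+2}(Q_0)$. Since $|U|\ge\sqrt\eta\,k$, (4.2) gives
$$\Delta_G(R\cup V(M))\le12\xi k^3-\gamma\eta^{3/2}k^3<-\xi k^3,$$
a contradiction.

Thus $|I_{h+2}(Q_0)|<\eta k^2$. Apply Proposition 3.1 instead with $E=I_1(Q_0)$, which has at least $\xi k^2$ members. It gives a nonempty matching in $I_{h+1}(Q_0)$ whose deletion increases $\sigma$. All its pairs have in-degree less than $\eta k^2$, so deleting them in any order is a valid stage.

Consider the first $k$ deleted pairs, and let $d_i^-,d_i^0$ be their parameters at the time of deletion. We have $\sum d_i^-\le\eta k^3$. By (2.1) and the hypothesis on $\Delta_G$, we also have $\sum d_i^0\le(\eta+\xi)k^3$. Hence these pairs form a peeling. ∎

*Proof of Theorem 1.1.* The half graph gives the lower bound. If $\pi(Z_\ell)>1/2$, there are $3$-graphs with no homomorphism from $Z_\ell$ and with arbitrarily large $\sigma$. In such a $3$-graph, choose an induced subgraph $G$ maximising $\sigma$. Its order $n$ can be made arbitrarily large, and $\Delta_G(R)\ge0$ for every $R$. By (2.1), $d^0(e)\le d^-(e)$ for every pair $e$.

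Proposition 4.2 gives a peeling of length $k_0$. Its first pair satisfies
$$0\le\Delta_G(e_1)\le12\varepsilon k_0^3-4n,$$
which is false for large $n$. ∎

### 4.2. Stability

The additional ingredient is that a short peeling supplies a pair covering almost every vertex.

**Lemma 4.3.** *If a clean $3$-graph on $n$ vertices has a peeling of sufficiently large length $k$, then some pair covers $n-O(k)$ vertices.*

*Proof.* Label the peeling as in Lemma 2.2. Call a vertex *sound* if its index is at most $k/2$ and it lies in at most $\sqrt\alpha\,k^2$ wrong triples. At most $3\sqrt\alpha\,k$ vertices of index at most $k/2$ are not sound. Let $z$ be a regular vertex outside the peeling. We claim:

$(*)$ If $x,x'$ are sound and $x'\in N(xz)$, then $N(xz)$ contains at most $k/100$ vertices of index at most $k/2$ whose letter differs from that of $x'$.

Otherwise choose such a vertex $x''$ at random, and choose $k/2<p<p'\le k$ at random. Let $P$ consist of the vertex of $e_p$ whose letter differs from that of $x$, and the vertex of $e_{p'}$ with the same letter as $x$. With probability $1-O(\sqrt\alpha+1/k)$, we have $xz\to x'x''\to P\to xz$, a contradiction.

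By averaging, choose $j\in(k/4,k/2]$ such that $b_j$ is sound and there are $O(k^2)$ defects of the form $(l,b_jz)$. Then choose $i<j$ such that $b_i$ is sound and there are $O(k)$ defects $(i,b_jz)$. All but $O(k)$ vertices $z$ have the following properties:

- $z$ is regular and lies outside the peeling;
- $(i,b_jz)$ is not a defect;
- $(l,b_jz)$ is a defect for at most $k/100$ indices $l$.

Suppose that such a vertex $z$ is not covered by $a_ib_j$. Then $b_i\in N(b_jz)$. By $(*)$, at most $k/100$ indices $l<j$ have $a_l\in N(b_jz)$. So at least $k/6$ sound vertices $b_l$ belong to $N(b_jz)$. Apply $(*)$ with $x=b_l$ and $x'=b_j$ to each of them. It follows that $L(z)$ misses at least $k^2/18$ pairs with different letters, contradicting regularity. ∎

*Proof of Theorem 1.2.* Consider a sequence of $Z_\ell$-free $3$-graphs $G$ with density at least $1/2-o(1)$. We must show that they are within $o(n^3)$ changes of $H_n$.

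For each homomorphic image $J$ of $Z_\ell$, some fixed blow-up of $J$ contains $Z_\ell$. By supersaturation, $G$ has $o(n^{|V(J)|})$ copies of $J$. The hypergraph removal lemma [13] then allows us to destroy all these copies by deleting $o(n^3)$ edges. So assume that $Z_\ell\not\to G$.

This property is preserved by taking subgraphs and blow-ups. By Theorem 1.1, every subgraph of $G$ therefore has $\sigma\le0$, while $\sigma(G)\ge-o(n^3)$.

Let $\beta\to0$ slowly, and repeatedly delete vertices of degree less than $(1/4-\beta)m^2$, where $m$ is the current order. Each deletion increases $\sigma$ by at least $12\beta m^2-3m$, so only $o(n)$ vertices are deleted. We may thus assume that
$$\Delta_G(R)\ge-o(n^3)\ \text{ for all }R,\qquad d^0(e)\le d^-(e)+o(n^2)\ \text{ for all }e.\tag{4.3}$$

Apply Proposition 4.2 with $k/n\to0$ sufficiently slowly. Lemma 4.3 gives a pair $uv$ covering $n-o(n)$ vertices. As there is no tetrahedron, $d^-(uv)=o(n^2)$, and hence $d^0(uv)=o(n^2)$.

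Colour the pairs in $L(u)$ red and those in $L(v)$ blue. Call a pair *exceptional* unless it gets exactly one colour. All but $o(n)$ vertices belong to $N(uv)$ and lie in $o(n)$ exceptional pairs. Consider an edge $xyz$ on three such vertices that contains no exceptional pair. It is not monochromatic, since there is no tetrahedron.

Suppose that $xy$ is blue and $xz,yz$ are red. Let $z'$ be joined to $y$ in red and to $z$ in blue. If $z'x$ is blue, then $xz\to uy\to vz'\to xz$. If $z'x$ is red, then $xy\to vz\to uz'\to xy$. Both are impossible. Hence the red neighbourhood of $y$ is contained in that of $z$, apart from $o(n)$ vertices.

If the red degree of $z$ does not exceed that of $y$, these two neighbourhoods differ in only $o(n)$ vertices, one of which is $x$. This happens for $o(n^3)$ triples. The same argument applies with $x$ and $y$ interchanged, and with the colours interchanged.

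Order the vertices by red degree. We have shown that in all but $o(n^3)$ edges $x<y<z$, the pair $xy$ is blue only and the pair $yz$ is red only.

For $i\le n/2$, let $e_i$ consist of the $i$th smallest and the $i$th largest vertex. A pair lying between them and covering both gives two edges, at least one of which violates this rule. So $\sum d_i^-=o(n^3)$. By (2.1) and (4.3), also $\sum d_i^0=o(n^3)$. Lemma 2.2, applied with arbitrarily small $\alpha$, completes the proof. ∎

## 5. Concluding remarks

Theorem 1.1 and Wang's theorem [14] show that, for every sufficiently large even $\ell$,
$$\pi(Z_\ell)=\begin{cases}1/2&\text{if }3\mid\ell,\\ 5/9&\text{if }3\nmid\ell,\end{cases}$$
and that stability holds in both cases.

For the lengths in the second case, Wang asked whether $\operatorname{ex}(n,Z_\ell)=e(T_n)$ for large $n$. Here $T_n$ is Turán's construction, with balanced parts $V_1,V_2,V_3$ and all edges of the types $V_1V_2V_3$ and $V_iV_iV_{i+1}$. The answer is negative for half of these lengths.

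**Proposition 5.1.** *If $\ell\equiv4\pmod6$, then $\operatorname{ex}(n,Z_\ell)\ge e(T_n)+n^2/18-O(n)$.*

*Proof.* Add to $T_{n-1}$ a vertex $x$ whose link consists of all pairs meeting two parts. Its degree is $n^2/3-O(n)$, whereas $e(T_n)-e(T_{n-1})=5n^2/18+O(n)$. It remains to show that there is no copy of $Z_\ell$.

A pair meeting two parts has *type $i$* if it misses $V_i$. In $T_{n-1}$, its neighbourhood lies in $V_i\cup V_{i+1}$. So its out-neighbours have type $i-1$ or lie inside a part. Pairs inside $V_i$ lead only to pairs inside $V_{i+1}$. Hence all closed walks in $D(T_{n-1})$ have length divisible by three.

A copy of $Z_\ell$ must therefore use $x$, in consecutive pairs $P\to xy\to Q$. If $P$ has type $i$, then $y\in V_i\cup V_{i+1}$. The pair $Q$ reaches $P$ in $\ell-2$ steps in $D(T_{n-1})$, so it meets two parts. It avoids the part of $y$, and thus has type $i$ or $i+1$. This forces $\ell-2\equiv0$ or $1\pmod3$, a contradiction. ∎

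Wang's conjecture that $\pi(Z_6)=1/2$ remains open. We needed $\ell$ to be large only to close up walks in Lemmas 2.3 and 4.1; the other lemmas use only cleanness. This suggests the following question, to which the conjecture would give a positive answer.

**Problem 5.2.** Is $\pi(\{Z_2,Z_3\})=1/2$?

## References

1. L. Bodnár, J. León, X. Liu and O. Pikhurko, The Turán density of short tight cycles, arXiv:2506.03223.
2. W. G. Brown and M. Simonovits, Digraph extremal problems, hypergraph extremal problems, and the densities of graph structures, *Discrete Math.* **48** (1984), 147–162.
3. D. Conlon and B. Schülke, Hypergraphs accumulate, arXiv:2405.08239.
4. D. de Caen and Z. Füredi, The maximum size of 3-uniform hypergraphs not containing a Fano plane, *J. Combin. Theory Ser. B* **78** (2000), 274–276.
5. L. DeBiasio and T. Jiang, On the co-degree threshold for the Fano plane, *European J. Combin.* **36** (2014), 151–158.
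6. L. DeBiasio and T. Jiang, expanded version of [5], arXiv:1204.1927v2.
7. I. Ekeland, On the variational principle, *J. Math. Anal. Appl.* **47** (1974), 324–353.
8. G. Elek and B. Szegedy, A measure-theoretic approach to the theory of dense hypergraphs, *Adv. Math.* **231** (2012), 1731–1772.
9. Z. Füredi, O. Pikhurko and M. Simonovits, The Turán density of the hypergraph $\{abc,ade,bde,cde\}$, *Electron. J. Combin.* **10** (2003), R18.
10. G. Jeong, S. Park, S. Im, J. Lee and H. Yang, A new upper bound for the Turán density of the tetrahedron, arXiv:2609.27495.
11. N. Kamčev, S. Letzter and A. Pokrovskiy, The Turán density of tight cycles in three-uniform hypergraphs, *Int. Math. Res. Not.* **2024** (2024), 4804–4841.
12. S. Piga and B. Schülke, Hypergraphs with arbitrarily small codegree Turán density, *Bull. Lond. Math. Soc.* **58** (2026), e70348.
13. V. Rödl and M. Schacht, Generalizations of the removal lemma, *Combinatorica* **29** (2009), 467–501.
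14. S. Wang, Exact Turán densities of even zycles, arXiv:2611.16654.
15. S. Wang, Exact codegree Turán densities of even zycles, arXiv:2611.12582.
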